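\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\ra}{\rightarrow}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wLambda}{\widetilde{\Lambda}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

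\title[Exceptional loci]{Exceptional loci of contractions of holomorphic symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The curves contracted by a birational morphism of a K3 surface are determined by its Picard lattice. Hassett and Tschinkel proposed that a similar dictionary should exist for holomorphic symplectic varieties. For those of $K3^{[n]}$ type, the contractions themselves have been classified by Bayer--Macr\`i, Bayer--Hassett--Tschinkel and Mongardi \cite{BM2,BHT,Mon}. Less is known about the subvarieties they contract. There are general structure results \cite{CMSB,Nam01,Wie}, a classification of Lagrangian projective spaces \cite{Bak}, and descriptions in small dimensions \cite{AV22}; see also \cite{DR} for the relation with augmented base loci.

Bayer and Macr\`i \cite[\S 14]{BM2} stratify the exceptional locus of an extremal contraction of a moduli space by partitions of its Mukai vector. They work under a restriction on the spherical and isotropic classes in the lattice of the wall, and these classes are present in the most familiar examples. To account for them, Hassett and Tschinkel introduced \emph{basic decompositions} of the Mukai vector. They asked whether these index the irreducible components of the exceptional locus \cite[Question~6]{HT}, and assumed a positive answer in their enumeration of contractions.

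Here we determine the components of the exceptional locus for every extremal contraction, and for every small contraction of any relative Picard number, on every projective manifold of $K3^{[n]}$ type. After recalling the necessary results in Section~\ref{sect:background}, we state the classification in Section~\ref{sect:statement}. Sections~\ref{sect:reduction} and~\ref{sect:simple} translate it into a statement about an abelian category of finite length. The main step, in Section~\ref{sect:loci}, shows that the general object in each component has length exactly two. Section~\ref{sect:extremal} settles the question of Hassett and Tschinkel. The answer is positive apart from one explicit series of counterexamples, which occurs precisely when $n-1$ has at least two distinct prime factors. We also obtain an asymptotically sharp bound for the number of components.

Two limitations should be stated. We do not treat other deformation types. For a non-extremal morphism that contracts a divisor, we identify the birational type of each component of codimension at least two, but do not decide which ones occur.

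\section{Background on moduli spaces and deformations}
\label{sect:background}

Let $X$ be a complex projective manifold of $K3^{[n]}$ type, $n\ge 2$. Markman \cite[\S 9]{Mark} attaches to $X$ a weight-two Hodge structure on the lattice $\wLambda\simeq U^4\oplus(-E_8)^2$ and a primitive algebraic vector $v$ such that
$$
H^2(X,\bZ)=v^{\perp},\qquad v^2=2n-2 .
$$
Write $\theta^{\vee}:\wLambda\ra H_2(X,\bZ)$ for the dual of the inclusion. We use the Torelli theorem in the following form \cite[Thms.~1.3 and 9.8]{Mark}: a Hodge isometry of second cohomology groups that extends to $\wLambda$, and takes an ample class to an ample class, is induced by an isomorphism. A \emph{root} is a vector of square $-2$.

We collect what is needed about stability conditions. A central charge is written $Z=(\Omega,\cdot)$, with $\Omega\in\wLambda_{alg}\otimes\bC$.

\begin{theo}\label{theo:known}
Let $\wLambda$ be the Mukai lattice of a twisted projective K3 surface.
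\begin{enumerate}
\item \cite{Bri,HMS} Suppose the real and imaginary parts of $\Omega$ span a positive plane orthogonal to no algebraic root. Then $\Omega$ or $\overline\Omega$ is the central charge of a stability condition in the distinguished component. Small deformations of the central charge lift to deformations of the stability condition.
\item \cite[Thm.~1.3, \S 7]{BM1}, \cite[Thm.~2.15]{BM2}, \cite{Yos} Let $x\neq 0$ be algebraic with $x^2\ge -2$, and let $\sigma$ be generic for $x$. Then $M_\sigma(x)$ is nonempty, projective and irreducible. Its stable locus is empty if $x$ is isotropic and imprimitive. Otherwise the stable locus is nonempty, smooth and symplectic, of dimension $x^2+2$. If $x$ is primitive and isotropic, then $M_\sigma(x)$ is a K3 surface, and the twisted universal family gives a derived equivalence.
\item \cite[Thms.~1.3, 4.1]{BM1}, \cite[\S\S 3, 10]{BM2} Let $v$ be primitive with $v^2>0$, and let $\sigma$ be generic for $v$. Then $M_\sigma(v)$ is of $K3^{[n]}$ type, with Markman extension $v^\perp\subset\wLambda$. Let $\sigma_0$ lie in the closure of the chamber of $\sigma$, with $Z_0(v)\in\bR_{>0}$. Up to a sign fixed by conventions, $\operatorname{Im}\Omega_0$ is a nef class on $M_\sigma(v)$, and it is ample if $\sigma_0=\sigma$. It has degree zero on a curve if and only if two general points of the curve have the same Jordan--H\"older factors for $\sigma_0$.
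\item \cite[Thm.~12.3]{BM2} The movable cone of $M_\sigma(v)$ is a chamber of the decomposition of the positive cone by the hyperplanes $x^\perp$, where $x$ is algebraic and
\begin{equation}\label{eqn:divisorial}
x^2=-2,\ (x,v)=0,\qquad\text{or}\qquad x^2=0,\ (x,v)\in\{1,2\}.
\end{equation}
\end{enumerate}
\end{theo}

A \emph{contraction} is a birational morphism $f:X\ra Y$ to a normal projective variety. Its exceptional locus $\Exc(f)$ is the union of the contracted curves. It is \emph{small} if $\Exc(f)$ contains no divisor, and \emph{extremal} if the contracted curves span a single ray.

\begin{theo}[{\cite[Prop.~4.5]{BL}; see also \cite{AV21}}]\label{theo:BL}
Over the locus in the local deformation space of $X$ where the classes of the contracted curves stay algebraic, $f$ extends to a family of contractions $f_t:X_t\ra Y_t$ in the analytic category. This family is trivial locally on $Y$.
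\end{theo}

\section{Statement of the classification}
\label{sect:statement}

Given a contraction $f$, let $\cH\subset\wLambda_{alg}$ consist of the vectors whose image under $\theta^\vee$ lies in the $\bQ$-span of the contracted curves. This is a saturated sublattice containing $v$, of signature $(1,\rho(X/Y))$.

Assume for now that $f$ is small. The \emph{degree} of $x\in\cH$ is $(x,v)$. A class is \emph{effective} if it is a nonempty sum of classes $y\in\cH$ with $y^2\ge-2$ and $(y,v)>0$. It is \emph{nef} if it pairs nonnegatively with all effective classes.

\begin{defi}\label{defi:simple}
An effective class $x$ is \emph{simple} if one of the following holds:
\begin{itemize}
\item $x^2=-2$, and $x$ is not a sum of two effective classes;
\item $x^2=0$, and $x$ is nef and primitive;
\item $x^2>0$, $x$ is nef, and no isotropic $w\in\cH$ has $(x,w)=1$.
\end{itemize}
A \emph{simple decomposition} is an unordered pair $\{a,b\}$ of simple classes with $a+b=v$.
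\end{defi}

\begin{theo}\label{theo:main}
Let $f:X\ra Y$ be a small contraction of a projective manifold of $K3^{[n]}$ type. The irreducible components of $\Exc(f)$ are in bijection with the simple decompositions of $v$. The component $T_{a,b}$ attached to $\{a,b\}$ has codimension
$$
k=(a,b)-1 .
$$
The fiber of $f$ through its general point is a $\bP^k$, whose lines have class $\pm\theta^\vee(a)$.
\end{theo}

When $X$ has Picard number at least four, the proof exhibits $T_{a,b}$ birationally as an \'etale locally trivial $\bP^k$-bundle over a product of moduli spaces of stable objects, with Mukai vectors $a$ and $b$. Every other case is a small, locally trivial deformation of this one.

\begin{rema}
Suppose that $\cH$ is the Picard lattice of a K3 surface on which $v$ is ample. By \cite{SD}, the simple classes are then the classes of integral curves. So the components of $\Exc(f)$ match the ways in which a member of $|v|$ can break into two integral curves. For a quartic surface, where $n=3$, these are given by its lines and by the planes cutting it in two smooth conics.
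\end{rema}

\section{Reduction to moduli spaces}
\label{sect:reduction}

In this section $f$ is an arbitrary contraction.

\begin{lemm}\label{lemm:deform}
There is a small deformation $f_t:X_t\ra Y_t$ of $f$, with $X_t$ and $Y_t$ projective and $\rho(X_t)\ge4$, having the same lattice $\cH$. The components of $\Exc(f)$ and $\Exc(f_t)$ correspond bijectively, with the same dimensions, general fibers and classes of contracted curves.
\end{lemm}

\begin{proof}
We may assume $\rho(X)\le3$. Restrict the family of Theorem~\ref{theo:BL} to a small ball in the locus where all of $\Pic(X)$ stays algebraic. This ball has dimension at least $18$, and its points of Picard number at least four are dense. Each $X_t$ is projective. Let $L$ be the pullback of a very ample bundle on $Y$. Since $H^1(X,L)=0$, its sections extend. They define a finite morphism on each nearby $Y_t$, so $Y_t$ is projective.

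Local triviality identifies the fibers of $f$ and $f_t$, and the classes of the curves in them. The normalizations of the $\Exc(f_t)$ form a proper, locally trivial family with reduced fibers. Their connected components therefore form an unramified covering of the ball.
\end{proof}

We may thus assume $\rho(X)\ge4$. Then $\wLambda_{alg}$ is indefinite of rank at least five, so it has an isotropic vector. Hence $\wLambda$ is the Mukai lattice of a twisted projective K3 surface \cite[\S\S 2, 4]{Huy}.

Let $L$ be the pullback of a very general real ample class on $Y$, so that
$$
L^\perp\cap\wLambda_{alg}=\cH .
$$
Choose a very general real ample class $h$ on $X$, and a small general vector $\eta\in\cH_\bR\cap v^\perp$. For a suitable sign and $0<\epsilon\ll1$, Theorem~\ref{theo:known}(1) gives nearby stability conditions $\sigma_0$ and $\sigma_+$ with
$$
\Omega_0=v+\eta\pm iL,\qquad \Omega_+=v+\eta\pm i(L+\epsilon h).
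$$
The walls for $v$ through $\sigma_0$ come from classes in $\cH\setminus\bZ v$. None of these is orthogonal to $h$, so $\sigma_+$ is generic. The class $L+\epsilon h$ is ample on $X$ and, up to sign, on $M_{\sigma_+}(v)$. The Torelli theorem gives an identification
$$
X=M_{\sigma_+}(v)
$$
under which $L$ is the nef class attached to $\sigma_0$.

\begin{lemm}\label{lemm:small}
The contraction $f$ is small if and only if $\cH$ contains no class satisfying \eqref{eqn:divisorial}.
\end{lemm}

\begin{proof}
The contraction is small exactly when $L$ lies in the interior of the movable cone. Apply Theorem~\ref{theo:known}(4).
\end{proof}

By Lemma~\ref{lemm:deform}, this criterion holds for every Picard number.

\section{Simple classes and simple objects}
\label{sect:simple}

Now let $f$ be small. No root of $\cH$ is orthogonal to $v$, so the construction above works with $\eta=0$. We make this choice. Then $Z_0(x)=(x,v)$ for $x\in\cH$.

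Let $\cP$ be the category of $\sigma_0$-semistable objects of phase zero. It is abelian of finite length, and its simple objects are the $\sigma_0$-stable ones. For $A,B\in\cP$, the groups $\Ext^i(A,B)$ vanish unless $0\le i\le2$, and $\Ext^2(A,B)=\Hom(B,A)^*$. If $A$ and $B$ are simple of classes $a$ and $b$, it follows that
\begin{equation}\label{eqn:ext}
\dim\Ext^1(A,A)=a^2+2,\qquad \dim\Ext^1(A,B)=(a,b)\quad\text{if }A\not\simeq B.
\end{equation}
In particular, nonzero objects of $\cP$ have effective classes. We write
$$
p(x)=\tfrac12x^2+1 .
$$

Given an effective $x$ with $x^2\ge-2$, choose $\sigma'$ generic for $x$ and very close to $\sigma_0$. The objects of $M_{\sigma'}(x)$, with the appropriate shift, lie in $\cP$. Consequently every effective class is a sum of classes of simple objects. The simple objects of class $x$ form an open subset
$$
M^\circ(x)\subset M_{\sigma'}(x).
$$
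It is either empty, or smooth and irreducible of dimension $2p(x)$.

\begin{prop}\label{prop:simple}
An effective class is the class of a simple object of $\cP$ if and only if it is simple in the sense of Definition~\ref{defi:simple}.
\end{prop}

In rank two this is essentially the classification of totally semistable walls \cite[Thm.~5.7]{BM2}. Its counterpart for quivers is due to Crawley-Boevey \cite{CB}, and the two settings are linked by the local models of \cite{AS}. We give a direct proof, based on two lemmas that will be used again. The first is a form of the semismallness of symplectic contractions \cite{Nam01,Wie}.

\begin{lemm}\label{lemm:upper}
Let $V$ be an irreducible subvariety of the stable locus of $M_{\sigma'}(x)$. Let $a_1,\dots,a_r$ be the classes of the Jordan--H\"older factors in $\cP$ of its general point, listed with repetitions. Then
$$
\dim V\le p(x)+\sum_{i=1}^r p(a_i).
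$$
\end{lemm}

\begin{proof}
Since $\cH$ is hyperbolic, only finitely many classes of square at least $-2$ have bounded degree. Iterated extensions of simple objects of given classes form a bounded family. So the classes $a_i$ are well defined, and some smooth variety $V'$ dominating $V$ carries a family of filtered objects with simple graded pieces $A_i$ of these classes.

The Kodaira--Spencer class $\xi$ of a tangent vector to $V'$ respects the filtration. It induces classes $\xi_i\in\Ext^1(A_i,A_i)$. The trace is additive on filtered complexes, so Mukai's symplectic form is given on $V'$ by
$$
\tr(\xi\circ\xi')=\sum_i\tr(\xi_i\circ\xi_i').
$$
By generic smoothness, its rank on a general tangent space of $V$ is at most $2\sum p(a_i)$. In a symplectic vector space of dimension $2p$, a subspace on which the form has rank at most $2m$ has dimension at most $p+m$.
\end{proof}

Note that if $a$ is the class of a simple object and $a^2\ge0$, then $a$ is nef. Indeed, by \eqref{eqn:ext} it pairs nonnegatively with the class of every simple object.

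\begin{lemm}\label{lemm:connected}
Let $x$ be a simple class with $x^2>0$. Write $x=a+b$, where $a$ is the class of a simple object and $b$ is effective. Then $(a,b)\ge2$. The class $v$ is simple, and for $x=v$ we have $(a,b)\ge3$.
\end{lemm}

\begin{proof}
The class $v$ is nef by definition, and simple by Lemma~\ref{lemm:small}.

If $a^2=-2$, then $(a,b)=(a,x)+2$. If $a^2=0$, then $(a,b)=(a,x)>0$. In both cases the assertions follow from Definition~\ref{defi:simple} and Lemma~\ref{lemm:small}.

Suppose $a^2>0$. Since $a$ and $x$ are nef, we have $(a,b)\ge0$ and $b^2\ge-(a,b)$. The Hodge index inequality gives $a^2b^2\le(a,b)^2$, with equality only for proportional vectors. Thus $(a,b)=0$ would force $b=0$. Similarly, $(a,b)=1$ would force $b^2=0$ and $(b,x)=1$, which is excluded.

Finally, let $x=v$ and $(a,b)=2$. Then $b^2\in\{-2,0,2\}$. In the first two cases $b$ satisfies \eqref{eqn:divisorial}. In the last case $a=b$, and $v$ is not primitive. Each of these is a contradiction.
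\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:simple}]
Let $A$ be a simple object of class $x$. We show that $x$ is simple.

Suppose $x^2=-2$. If $x$ were a sum of two effective classes, it would be a sum of classes $y_j$ of simple objects of smaller degree. Then \eqref{eqn:ext} would give $x^2=\sum(x,y_j)\ge0$.

Suppose $x^2\ge0$. We have seen that $x$ is nef. If it is isotropic, it is primitive by Theorem~\ref{theo:known}(2). It remains to exclude the case where $x^2>0$ and $(x,w)=1$ for an isotropic $w$. Such a $w$ is primitive and effective; choose one of minimal degree. It is nef. Otherwise $(w,s)<0$ for an effective root $s$, and the reflection $w'=w+(w,s)s$ has smaller degree and satisfies $0<(x,w')\le1$.

Let $W\in M_{\sigma'}(w)$. The classes of its Jordan--H\"older factors pair nonnegatively with $w$ and add up to $w$, so they are orthogonal to $w$. Hence $A$ is not among these factors, and $\Hom(W,A)=\Hom(A,W)=0$. Thus $\RHom(W,A)=\bC[-1]$ for every $W$. The equivalence of Theorem~\ref{theo:known}(2) then takes $A$ to a shift of a twisted line bundle on a K3 surface. This gives $\Ext^1(A,A)=0$, contrary to $x^2>0$.

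Conversely, let $x$ be a simple class. If $x^2=-2$, then any object of $\cP$ of class $x$ is simple. Suppose that $x^2\ge0$, and that a general stable object in $M_{\sigma'}(x)$ has $r\ge2$ factors, of classes $a_i$. Lemma~\ref{lemm:upper} gives $p(x)\le\sum p(a_i)$, that is,
\begin{equation}\label{eqn:tree}
\sum_{i=1}^r(a_i,x-a_i)\le2r-2 .
\end{equation}
For $x^2>0$ this contradicts Lemma~\ref{lemm:connected}. For $x^2=0$, all the $a_i$ are orthogonal to the nef class $x$. None is proportional to $x$, since $x$ is primitive and has larger degree. So they are roots, and each term in \eqref{eqn:tree} equals $2$. This is again a contradiction.
\end{proof}

\section{Components of the exceptional locus}
\label{sect:loci}

We keep the notation of Section~\ref{sect:simple}. Let $N\subset X$ be the closed set of objects that are not simple in $\cP$. Lemma~\ref{lemm:upper} bounds the dimensions of its components from above. The next lemma bounds them from below.

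\begin{lemm}\label{lemm:lower}
Suppose that $E\in N$ has a simple subobject, or a simple quotient, of class $a$. Then $E$ lies on an irreducible subvariety of $N$ of codimension at most $(a,v-a)-1$ in $X$.
\end{lemm}

\begin{proof}
Let $A\subset E$ be a simple subobject. We have $\Hom(E,A)=0$, since the only endomorphisms of $E$ are scalars. Thus $\Ext^i(A,E)$ vanishes unless $i=0,1$.

Choose universal families on an \'etale neighborhood of $(A,E)$ in $M^\circ(a)\times X$. After shrinking it, their relative $\RHom$ is represented by a complex
$$
\cO^{\oplus m}\ra\cO^{\oplus(m+(a,v))}.
$$
The pairs $(A',E')$ with $\Hom(A',E')\neq0$ are those where this map is not injective. They form a determinantal locus. Any component of it through $(A,E)$ has codimension at most $(a,v)+1$, and so has dimension at least
$$
2n+a^2+2-(a,v)-1=2n-\bigl((a,v-a)-1\bigr).
$$
For each such pair, $A'$ is a Jordan--H\"older factor of $E'$. Hence the projection of this locus to $X$ has finite fibers and lands in $N$.

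For a simple quotient, apply the same argument to $\RHom(E',A')$.
\end{proof}

The point of the following proof is to apply this bound at both ends of a Jordan--H\"older filtration.

\begin{prop}\label{prop:two}
The general object in any irreducible component of $N$ has length two in $\cP$.
\end{prop}

\begin{proof}
Let $T$ be a component, of codimension $k$ in $X$. Let $E\in T$ be general, so that it lies on no other component. Take a Jordan--H\"older filtration of $E$, with successive quotients of classes $a_1,\dots,a_r$, where $r\ge2$. Put
$$
g_i=(a_i,v-a_i)-2=(a_i,v)-2p(a_i).
$$
By Lemma~\ref{lemm:connected}, every $g_i$ is positive.

Lemma~\ref{lemm:upper} gives $k\ge n-\sum p(a_i)$. Since $2n-2=\sum(a_i,v)$, this reads
$$
g_1+\dots+g_r\le2(k-1).
$$
The first factor is a subobject of $E$, and the last is a quotient. So Lemma~\ref{lemm:lower} gives
$$
k-1\le g_1,\qquad k-1\le g_r .
$$
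Therefore $g_2+\dots+g_{r-1}\le0$, which forces $r=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Lemma~\ref{lemm:deform} we may work in the setting above.

\emph{Construction of the components.}
Let $\{a,b\}$ be a simple decomposition. As $v$ is primitive, $a$ is not proportional to $v$. Order the pair so that $a$ has the smaller phase for $\sigma_+$, and put $k=(a,b)-1$. By Proposition~\ref{prop:simple}, $M^\circ(a)$ and $M^\circ(b)$ are nonempty, and $k\ge2$ by Lemma~\ref{lemm:connected}. Consider the nonsplit extensions
$$
0\ra A\ra E\ra B\ra0,\qquad A\in M^\circ(a),\quad B\in M^\circ(b).
$$
The only nonzero proper subobject of $E$ in $\cP$ is $A$. Since $\sigma_+$ is close to $\sigma_0$, stability can be tested on subobjects in $\cP$, so $E$ is $\sigma_+$-stable. Moreover, $E$ determines $A$, $B$ and the extension class $e$ up to a scalar. By \eqref{eqn:ext}, we obtain an injective morphism to $X$ from an \'etale locally trivial $\bP^k$-bundle over $M^\circ(a)\times M^\circ(b)$. Let $T^\circ_{a,b}\subset N$ be its image and $T_{a,b}$ the closure. This is irreducible of dimension
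$$
(a^2+2)+(b^2+2)+k=2n-k .
$$
By Propositions~\ref{prop:simple} and~\ref{prop:two}, every component of $N$ is one of the $T_{a,b}$.

\emph{There are no inclusions among them.}
Suppose that $E\in T^\circ_{a,b}$ also lies in $T_{a',b'}$. Approach $E$ along a curve in $T^\circ_{a',b'}$. After a finite base change, the subobjects and the quotients have semistable limits $A',B'\in\cP$ of classes $a'$ and $b'$ \cite{AP}. Semicontinuity gives nonzero morphisms $A'\ra E$ and $E\ra B'$. Both $a'$ and $b'$ have smaller degree than $v$, so the images are $A$ and $B$ respectively. Thus $a'-a$ and $b'-b$ are effective or zero. Their sum vanishes, so $a'=a$ and $b'=b$.

Hence the $T_{a,b}$ are exactly the components of $N$, and $T^\circ_{a,b}$ meets no other component.

\emph{Comparison with $f$.}
By Theorem~\ref{theo:known}(3), a curve is contracted if and only if its general points have the same Jordan--H\"older factors. No curve meeting $X\setminus N$ has this property. Every curve in one of the spaces $\bP(\Ext^1(B,A))$ has it. Therefore $\Exc(f)=N$.

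The same criterion shows that a contracted curve whose general point lies in $T^\circ_{a,b}$ is contained in one of these projective spaces. So the general fiber of $T_{a,b}\ra f(T_{a,b})$ is a finite disjoint union of them. These meet no other component of $N$, and the fibers of $f$ are connected. The fiber of $f$ is therefore the image of a single $\bP(\Ext^1(B,A))$.

This projective space is embedded in $X$. Indeed, the differential is induced by
$$
\Ext^1(B,A)\ra\Ext^1(E,A)\ra\Ext^1(E,E).
$$
The first map has kernel $\bC e$. The second is injective, because $\Hom(E,E)$ surjects onto $\Hom(E,B)=\bC$.

Finally, over a line the universal extension has the form
$$
0\ra A\boxtimes\cO(1)\ra\cE\ra B\boxtimes\cO\ra0 .
$$
So $y\in v^\perp$ has degree $\pm(y,a)$ on the line, whose class is $\pm\theta^\vee(a)$.
\end{proof}

\begin{coro}\label{coro:any}
Let $f:X\ra Y$ be any contraction of a projective manifold of $K3^{[n]}$ type, and let $T$ be a component of $\Exc(f)$ of codimension at least two. There is a sequence of flops over $Y$, an isomorphism at the general point of $T$, that transforms $T$ into a component $T_{a,b}$ of a small extremal contraction.
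\end{coro}

\begin{proof}
Let $H$ be ample on $X$. Write $-H=P+F$, where $F$ is the divisorial fixed part of $-H$ relative to $Y$. Then $F$ is effective and exceptional, and $P$ is movable over $Y$. Since $T\not\subset F$, the contracted curves through a general point of $T$ are negative on $P$. So $T$ lies in the relative stable base locus of $P$.

A minimal model program with scaling for $P$ over $Y$ consists of flops and makes $P$ relatively semiample \cite{BCHM}. All its models are smooth \cite{Nam06}, hence of $K3^{[n]}$ type. The general point of $T$ must lie in one of the flopping loci. At the first such step, the transform of $T$ is still a component of the exceptional locus over $Y$. It is therefore a component of the flopping locus, and Theorem~\ref{theo:main} applies.
\end{proof}

\section{Enumeration for extremal rays}
\label{sect:extremal}

Let $f$ be extremal, so that $\cH$ has rank two. We recall the notions of \cite[\S 4]{HT}. If $\cH$ has roots orthogonal to $v$, the one that is positive on the polarization is added to the generators of the effective classes. An effective class is \emph{irreducible} if it is an indecomposable root, or if it is nef and is not an imprimitive isotropic vector. A decomposition $v=a+b$ into effective classes is \emph{basic} if both classes are irreducible, or if one is isotropic of degree one. The order is ignored.

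When $\cH\simeq U$, its two primitive isotropic vectors of positive degree have coprime degrees $\beta\le\gamma$, with
$$
\beta\gamma=n-1 .
$$
The Hilbert--Chow contraction is the case $\beta=1$.

\begin{theo}\label{theo:HT}
For an extremal contraction, the components of the exceptional locus are in bijection with the basic decompositions of $v$, except when $\cH\simeq U$ and $\beta\ge2$. In the exceptional cases, the numbers are as follows:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
 & {\bf Components} & {\bf Basic decompositions}\\
\hline
$\beta=2$ & $1$ & $\frac12(\gamma+3)$\\
\hline
$\beta\ge3$ & $2+\frac12(\beta-3)(\gamma-\beta+1)$ & $2+\frac12(\beta-1)(\gamma-\beta+1)$\\
\hline
\end{tabular}
\end{center}
These cases occur in dimension $2n$ if and only if $n-1$ has at least two distinct prime factors.
\end{theo}

\begin{proof}
If an extremal contraction contracts a prime divisor, that divisor is negative on all contracted curves. It is then the whole exceptional locus.

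Assume first that $\cH\not\simeq U$. Then no isotropic vector has pairing $1$ with a vector of $\cH$. If $f$ is small, the irreducible classes are the simple ones, and Theorem~\ref{theo:main} applies. If $f$ is divisorial, we must show that there is exactly one basic decomposition. Lemma~\ref{lemm:small} leaves two cases.

\emph{There is an effective root $s$ orthogonal to $v$.}
It is indecomposable, as it has degree zero. In a basic decomposition we have $(a,s)=-(b,s)\ne0$, say $(a,s)<0$. Then $a$ is not nef, so it is an indecomposable root. If $a\neq s$, its reflection $a+(a,s)s$ would be effective and $a$ would decompose. Thus $a=s$.

It remains to see that $v-s$ is irreducible. It has nonnegative square, and $(v-s,s)=2$. Let $s'\ne s$ be an indecomposable root, and put $m=(s,s')$. We have just seen that $m\ge0$, and the signature of $\cH$ forces $m\ge3$. Expanding $s'$ in the orthogonal basis $v,s$ gives
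$$
(v,s')^2=(n-1)(m^2-4).
$$
This is impossible for $n=2$, and it gives $(v,s')\ge m$ for $n\ge3$. So $v-s$ is nef. If it is isotropic, then it has degree two. It is then primitive, since $\cH\not\simeq U$.

\emph{No root is orthogonal to $v$, and some isotropic $w$ has degree two.}
Here $(w,\cH)=2\bZ$, and $v,w$ is a basis of $\cH$. Roots exist only for $n$ even, and they are $\pm s$, where
$$
s=v-\tfrac n2w,\qquad (s,v)=n-2,\qquad (s,w)=2 .
$$
Thus $n\ge3$, and $n\ge4$ if $s$ exists. It follows that $w$ and $v-w$ are nef and primitive, so they give a basic decomposition. In any basic decomposition, the pairings of the summands with $w$ are even, nonnegative, and add up to two. One summand is therefore a multiple of $w$, and equals $w$.

Now assume $\cH\simeq U$. Choose the basis $w,s$ with $s$ the effective root, $w^2=0$ and $(w,s)=1$, so that
$$
v=(\beta+\gamma)w+\beta s .
$$
The irreducible classes are $w$, $s$, and the classes $iw+js$ with $j\ge1$ and $i\ge2j$. By Lemma~\ref{lemm:small}, $f$ is divisorial exactly when $\beta\le2$.

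If $\beta=1$, the only basic decomposition is $w+(v-w)$.

If $\beta\ge2$, then $\gamma>\beta$, and both $w+(v-w)$ and $s+(v-s)$ are basic. The summands of the remaining basic decompositions are the classes $iw+js$ with
$$
1\le j\le\beta-1,\qquad 0\le i-2j\le\gamma-\beta .
$$
The involution $a\mapsto v-a$ has no fixed point, so this gives the last column of the table. For $\beta\ge3$, the irreducible classes that are not simple are the $iw+s$ with $i\ge2$. The simple decompositions are thus the first two, together with those having $2\le j\le\beta-2$. Theorem~\ref{theo:main} gives the number of components.

Finally, every coprime factorization $n-1=\beta\gamma$ with $2\le\beta<\gamma$ occurs. Take a K3 surface of Picard number one and $v=(\beta,0,-\gamma)$. By \cite[Thm.~5.7]{BM2}, the lattice $H^0\oplus H^4\simeq U$ defines a wall with a nontrivial extremal contraction.
\end{proof}

In particular, the assumption made in the tables of \cite[\S 5]{HT} for dimensions up to ten is correct.

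\begin{exam}
The first counterexample has dimension fourteen. Here $(\beta,\gamma)=(2,3)$ and $v=5w+2s$. The exceptional locus is an irreducible divisor, but there are three basic decompositions:
$$
w+(4w+2s),\qquad s+(5w+s),\qquad(2w+s)+(3w+s).
$$
The first small counterexample has dimension twenty-six, with $(\beta,\gamma)=(3,4)$. It has four basic decompositions and two components, each of codimension two.
\end{exam}

\begin{exam}
Hassett and Tschinkel consider $n=15$ and the lattice
$$
\cH=\begin{array}{c|cc} & a & b\\ \hline a & 6 & 8\\ b & 8 & 6\end{array},\qquad v=a+b,
$$
and predict a reducible exceptional locus \cite[\S 5.6]{HT}. All degrees are multiples of $14$, so the contraction is small. The classes of degree $14$ and square at least $-2$ are $a$, $b$, and the roots $2a-b$ and $2b-a$. They have minimal degree, so they are classes of simple objects. Hence there are exactly two components. One has codimension seven. The other is a Lagrangian $\bP^{15}$, whose lines have the imprimitive class $\pm3\theta^\vee(a)$.
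\end{exam}

\begin{coro}
The exceptional locus of an extremal contraction of a projective manifold of $K3^{[n]}$ type has at most $(n+3)/2$ irreducible components. There is a sequence of such contractions, with $n\ra\infty$, for which the number of components is asymptotic to $n/2$.
\end{coro}

\begin{proof}
For $\cH\simeq U$ the bound follows from Theorem~\ref{theo:HT}. Taking $\gamma=\beta^2+1$ gives the required sequence.

Otherwise $d=|\operatorname{disc}\cH|\ge4$, and we may assume that $f$ is small. A lattice of rank two has at most two simple roots, so at most two simple decompositions involve a root. The summands of the others lie in the parallelogram $C\cap(v-C)$, where $C\subset\cH_\bR$ is the closed positive cone. Its area relative to $\cH$ is $(n-1)/\sqrt d\le(n-1)/2$. By Pick's formula, it contains at most $n-1$ lattice points other than $0$ and $v$. These give at most $(n-1)/2$ decompositions.
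\end{proof}

\end{document}
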